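# How Fast Does the Capacity of Massive MIMO Grow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive MIMO is known to give unbounded rates under pilot contamination if the channel covariance matrices have bounded spectral norms and those of pilot-sharing users are asymptotically linearly independent. With $M$ antennas, $K$ pilots, and coherence blocks of $T$ channel uses, the known rate per user grows as $(1-K/T)\log M$. This paper studies the Shannon capacity of the uplink itself. We prove that $(1-K/(2T))\log M$ is achievable under weaker hypotheses, and that no larger factor can be guaranteed under the original ones. For a single receiver and arbitrary covariance matrices, we determine the capacity region to within a gap that depends only on the number of users, on $T$, and on the logarithm of the largest spectral norm. For multicell networks with bounded spectral norms, we give a necessary and sufficient condition for all users to reach the single-user limit $(1-1/(2T))\log M$. With no hypothesis at all, the capacity is unlimited if and only if the Frobenius norms of the direct-link covariance matrices diverge.

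**Index Terms.** Massive MIMO, capacity region, noncoherent communication, spatial correlation, pilot contamination.

## I. Introduction

In Massive MIMO, each of $L$ base stations (BSs) uses $M$ antennas to serve $K$ user equipments (UEs). The channels stay fixed for only $T$ channel uses, so pilots are reused across cells. Marzetta [1] found that the resulting contamination makes the rates saturate as $M\to\infty$, for maximum ratio combining and i.i.d. fading. Björnson, Hoydis, and Sanguinetti [2] proved that multicell minimum mean squared error (M-MMSE) combining avoids this saturation under two hypotheses. The covariance matrices must have bounded spectral norms, and those of pilot-sharing UEs must be asymptotically linearly independent. Each UE then gets a rate whose *pre-log*, meaning the coefficient of $\log M$, is $1-K/T$. This is a lower bound on the capacity, and [2] gives no converse.

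Related work falls into three groups. The first keeps the pilots and changes the receiver or the deployment. It includes the bilinear equalizer [3], distributed arrays [4], and the recent deterministic combiner of [5]. These rates also grow without bound, and they pay the full pilot overhead. The second group changes the channel model. For sparse random angular supports, Nam, Caire, Debbah, and Poor [6] reach the pre-log $1-1/T$ with one pilot, which matches the value known from high signal-to-noise ratio (SNR) analysis [7]. The third group avoids pilots. Energy detection gives logarithmic rate growth in i.i.d. fading [8], and multiuser constellations can be recovered from the received Gram matrix [9]. For a single transmitter with a peak constraint, Yang and Combes [10] derive large-array capacities from the theorem of Clarke and Barron [11]. We know of no work that determines the capacity region, or its pre-log, in the correlated multiuser model of [2].

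We show that half of the pilot overhead in [2] can be recovered, and that this is the most that its hypotheses allow. We also treat covariance matrices with arbitrary linear dependencies and give matching converses. The main step replaces the fading channel by a Gaussian channel whose dimension does not grow with $M$ and whose gains are the covariance matrices. That covariance matrices can play the role of channel vectors was observed for bilinear equalizers in [3]. Here it is proved for all codes and receivers. Our entropy lower bound uses Jacobians and Bézout's theorem, as in [12]. The upper bound is a tube-volume argument in the tradition of [13].

Section II presents the two-user case, and Section III treats multicell networks. Section IV evaluates the pre-logs, and Section V concludes and states what remains open.

*Notation:* Logarithms are natural. We write $\|\cdot\|_F$ and $\|\cdot\|_2$ for the Frobenius and spectral norms, $h(\cdot)$ for differential entropy, and $\mathrm{KL}$ for relative entropy. The total number of UEs is $N$, and $\kappa$ is the largest spectral norm of a channel covariance matrix. The letter $c$ denotes a positive constant that depends only on $N$ and $T$ and may change between occurrences. We put $c_\kappa=c(1+\log(1+\kappa))$. The notation $O(\cdot)$ refers to $M\to\infty$ with $N$ and $T$ fixed, and may hide the constants of the assumptions in force.

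## II. Capacity in a Two-User Scenario

### A. System Model

In each coherence block, UE $u\in\{1,2\}$ sends $\mathbf x_u\in\mathbb C^T$ and the BS receives
$$\mathbf y=\mathbf x_1\otimes\mathbf h_1+\mathbf x_2\otimes\mathbf h_2+\mathbf n\in\mathbb C^{TM}.$$
The channels $\mathbf h_u\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf R_u)$ and the noise $\mathbf n\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$ are mutually independent and independent across blocks. The transmit SNR is absorbed into $\mathbf R_u$. The covariance matrices are known, but no terminal knows the realizations. A codeword spans $n$ blocks and has energy at most $nT$. There is no feedback and no prescribed pilot phase.

Let $r_u$ be the rate of UE $u$ in nats per channel use. A system of rate inequalities describes the capacity region *to within* $\varepsilon$ if two things hold. Every achievable tuple satisfies the system when $\varepsilon$ is added to the right-hand sides. Every nonnegative solution becomes achievable when each $r_u$ is replaced by $\max(r_u-\varepsilon,0)$.

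### B. Capacity Region

Define
$$a_u=\|\mathbf R_u\|_F^2,\qquad \mu_{uv}=\frac{(\operatorname{tr}\mathbf R_u\mathbf R_v)^2}{(1+a_u)(1+a_v)}\in[0,1).\tag{1}$$

**Theorem 1.** *Let $T\ge2$. For every $M$ and all $\mathbf R_1,\mathbf R_2$, the capacity region is described to within $c_\kappa$ by*
$$Tr_u\le(T-\tfrac12)\log(1+a_u),\qquad u=1,2,$$
$$T(r_1+r_2)\le(T-\tfrac12)\sum_{u=1}^2\log(1+a_u)+\log(1-\mu_{12}).$$

*Proof:* See Appendix B. ∎

### C. Interpretation

Given the inputs, $\mathbf y$ is Gaussian with covariance $\mathbf I+\sum_u\mathbf x_u\mathbf x_u^{\mathrm H}\otimes\mathbf R_u$. The BS can estimate this matrix with bounded error, while the signal terms have size $\sqrt{a_u}$. The matrix $\mathbf x_u\mathbf x_u^{\mathrm H}$ has $2T-1$ real degrees of freedom, each worth about $\frac12\log a_u$ nats. Thus only one phase per block is lost. A pilot also fixes one amplitude, which doubles the loss. At high SNR with fixed $M$, the fading hides that amplitude, but a large array measures it accurately.

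**Example 1.** As in [2, Example 1], let $\mathbf R_1=\operatorname{diag}(2\mathbf I_{M_0},\mathbf I_{M-M_0})$ and $\mathbf R_2=\mathbf I_M$, with $M_0\le M/2$. Then $1-\mu_{12}$ is of order $(1+M_0)/M$. If $M_0$ is of order $M^\alpha$, the sum capacity is
$$\Big(2-\frac{2-\alpha}{T}\Big)\log M+O(1).$$
The hypotheses of [2] hold only for $\alpha=1$. The value at $\alpha=0$ also applies to i.i.d. fading, where it exceeds the pre-log $2-4/T$ of two orthogonal pilots.

## III. Capacity of Multicell Massive MIMO

Let $\mathcal U$ be the set of all $N=LK$ UEs. Let $\mathcal U_j$ be those in cell $j$, and put $\mathcal B_j=\mathcal U\setminus\mathcal U_j$. BS $j$ must decode $\mathcal U_j$ from
$$\mathbf y_j=\sum_{u\in\mathcal U}\mathbf x_u\otimes\mathbf h_{ju}+\mathbf n_j,\qquad\mathbf h_{ju}\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf R_{ju}).$$
The other conventions are those of Section II. We define $a_{ju}$ and $\mu_{juv}$ as in (1), using the matrices at BS $j$.

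### A. Bounds on the Capacity Region

For $S\subseteq\mathcal U$, let
$$\mathbf A_{j,S}(\mathbf x)=\sum_{u\in S}\mathbf x_u\mathbf x_u^{\mathrm H}\otimes\mathbf R_{ju}.$$
Let $\mathbf J_{j,S}(\mathbf x)$ be the real symmetric matrix of the quadratic form
$$q_{\mathbf x}(\boldsymbol\eta)=\Big\|\sum_{u\in S}(\boldsymbol\eta_u\mathbf x_u^{\mathrm H}+\mathbf x_u\boldsymbol\eta_u^{\mathrm H})\otimes\mathbf R_{ju}\Big\|_F^2\tag{2}$$
on $\mathbb C^{T|S|}\cong\mathbb R^{2T|S|}$. With $\mathbf g\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I)$, define
$$F_j(S)=\tfrac12\log\mathbb E\det\big(\mathbf I+\mathbf J_{j,S}(\mathbf g)\big),\qquad F_j(\emptyset)=0.$$
The expectation is a polynomial in the numbers $\operatorname{tr}\mathbf R_{ju}\mathbf R_{jv}$.

**Theorem 2.** *The following hold for all $M$, $T$, and covariance matrices.*

*(a) Every achievable tuple satisfies $T\sum_{u\in S}r_u\le F_j(S)+c$ for all $j$ and $S\subseteq\mathcal U_j$.*

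*(b) Suppose that a nonnegative tuple satisfies $T\sum_{u\in S}r_u\le F_j(S\cup\mathcal B_j)-F_j(\mathcal B_j)$ for all $j$ and $S\subseteq\mathcal U_j$. Then the rates $\max(r_u-c_\kappa,0)$ are achievable.*

*(c) If $|S|\le T$, then $F_j(S)$ differs by at most $c$ from*
$$(T-\tfrac12)\sum_{u\in S}\log(1+a_{ju})+\sum_{\{u,v\}\subseteq S,\ u\ne v}\log(1-\mu_{juv}).\tag{3}$$

*In particular, for $L=1$ the inequalities $T\sum_{u\in S}r_u\le F_1(S)$ describe the capacity region to within $c_\kappa$.*

*Proof:* See Appendix B. ∎

The case $L=1$ includes fully cooperating BSs, which form one receiver with block-diagonal covariance matrices. For $L>1$ and $T\ge N$, the bounds in (a) and (b) differ by $-\sum_{u\in S,v\in\mathcal B_j}\log(1-\mu_{juv})$, up to $c$. They therefore determine the multicell region to within $O(1)$ whenever $\kappa$ is bounded and these intercell coefficients stay away from one.

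### B. Optimal Pre-Log Under Linear Independence

Put $\mathbf Q_j=\mathbf I+\sum_{u\in\mathcal U}\mathbf R_{ju}$ and $\tilde{\mathbf R}_{ju}=\mathbf Q_j^{-1/2}\mathbf R_{ju}\mathbf Q_j^{-1/2}$.

**Assumption 1.** The UEs can be partitioned into $p\le T$ groups $\mathcal G_1,\dots,\mathcal G_p$ such that, for all $j$ and $k$,
$$\liminf_M\ \min_{\boldsymbol\lambda\in\mathbb R^{\mathcal G_k},\ \|\boldsymbol\lambda\|=1}\ \frac1M\Big\|\sum_{u\in\mathcal G_k}\lambda_u\tilde{\mathbf R}_{ju}\Big\|_F^2>0.$$

Assumptions 4 and 5 of [2] require $\kappa=O(1)$ and the same inequality for the matrices $\mathbf R_{ju}$, grouped by pilot. They imply Assumption 1 with $p=K$, because $\|\mathbf Q_j^{-1/2}\mathbf X\mathbf Q_j^{-1/2}\|_F\ge\|\mathbf X\|_F/(1+N\kappa)$. Assumption 1 does not require $\kappa$ to be bounded.

**Theorem 3.** *(a) Under Assumption 1, all UEs can simultaneously achieve*
$$r_u\ge\Big(1-\frac p{2T}\Big)\log M-O(1).$$

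*(b) For arbitrary covariance matrices, every achievable rate of a UE $u\in\mathcal U_j$ satisfies*
$$r_u\le\Big(1-\frac1{2T}\Big)\log(1+2\operatorname{tr}\mathbf R_{ju}).$$

*(c) For every $L$ and $K\le T$, there is a network satisfying Assumptions 4 and 5 of [2] in which the sum rate of each cell is at most $K(1-K/(2T))\log M+O(1)$.*

*Proof:* See Appendix C. ∎

Parts (a) and (c) replace the pre-log $1-K/T$ of [2, Theorem 4] by the optimal guarantee $1-K/(2T)$. If $p=1$ and the traces are $O(M)$, then (a) and (b) show that the capacity region is a cube of side $(1-1/(2T))\log M$, to within $O(1)$.

**Example 2.** Let the covariance matrices be diagonal with independent log-normal entries, as in one of the simulation models of [2]. Then $\kappa\to\infty$ almost surely, so the theorems of [2] do not apply. For each $j$, the vectors $([\tilde{\mathbf R}_{ju}]_{mm})_{u\in\mathcal U}$ are i.i.d. over $m$, are bounded, and have a density. The law of large numbers gives Assumption 1 with $p=1$, and also traces of order $M$. Hence the cube description holds almost surely.

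### C. When Interference Costs Only a Constant

**Assumption 2.** $\limsup_M\kappa<\infty$.

Put $F_0=(T-\frac12)\log M$. Under Assumption 2, Theorem 3(b) gives
$$Tr_u\le F_0+O(1).\tag{4}$$
Let $C_\Sigma$ be the sum capacity of the network, and define
$$\delta=NF_0-TC_\Sigma,\qquad\Lambda=\max_j\big[KF_0-F_j(\mathcal U)+F_j(\mathcal B_j)\big].$$
The next result shows that the explicit quantity $\Lambda$ governs the loss $\delta$.

**Theorem 4.** *Under Assumption 2,*
$$\delta\le L\Lambda+O(1)\qquad\text{and}\qquad\Lambda\le c\,\delta+O(1).$$
*Hence all UEs can simultaneously achieve $(1-1/(2T))\log M-O(1)$ if and only if $\Lambda=O(1)$. If $T\ge N\ge2$, this is equivalent to*
$$\liminf_M\frac1M\min_{\lambda\in\mathbb R}\big(\|\mathbf R_{ju}-\lambda\mathbf R_{jv}\|_F^2+\lambda^2\big)>0\tag{5}$$
*for all $j$, all $u\in\mathcal U_j$, and all $v\ne u$.*

*Proof:* See Appendix D. ∎

Condition (5) only asks that no served UE have a covariance matrix that is nearly a bounded multiple of another UE's. It can hold even if all $N$ matrices at a BS lie in a two-dimensional space.

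### D. Unlimited Capacity Without Assumptions

**Theorem 5.** *For arbitrary covariance matrices, all UEs can simultaneously achieve rates that tend to infinity with $M$ if and only if $\|\mathbf R_{ju}\|_F\to\infty$ for all $j$ and $u\in\mathcal U_j$.*

*Proof:* See Appendix E. ∎

Linear independence therefore affects how fast the capacity grows, but not whether it grows.

## IV. Numerical Results

The table evaluates the pre-logs for $L=4$. Each entry compares $1-p/T$, obtained when all UEs are active and use $p$ pilots, with $1-p/(2T)$ from Theorem 3. The last column requires no linear independence and covers i.i.d. fading.

| $T$ | $K$ | $p=1$ | $p=K$ | $p=N$ |
|---|---|---|---|---|
| 200 | 2 | 0.995 / 0.9975 | 0.99 / 0.995 | 0.96 / 0.98 |
| 200 | 10 | 0.995 / 0.9975 | 0.95 / 0.975 | 0.8 / 0.9 |
| 20 | 5 | 0.95 / 0.975 | 0.75 / 0.875 | 0 / 0.5 |

The gain is largest when blocks are short and UEs are many. These numbers come from the formulas and not from simulations. We have not evaluated the additive constants, which may dominate at practical array sizes.

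## V. Conclusions and Practical Implications

Fixed pilots do not attain the capacity pre-log of the Massive MIMO uplink. A simple change recovers half of their overhead: each UE modulates the amplitude of its pilot and sends data in all later slots. Under the hypotheses of [2], no scheme can guarantee a larger pre-log.

Three problems remain. First, we have not determined the multicell region for all covariance matrices. For $T=K=1$ and $\mathbf R_{ju}=\beta_{ju}\mathbf I$, Lemma 3 below leads to a real $L$-user Gaussian interference channel with nonnegative inputs. For $L\ge3$, the degrees of freedom of Gaussian interference channels depend on arithmetic properties of the gains [14], [15], so we do not expect a simple general formula. Second, the gap in Theorem 2 grows as $\log\kappa$. Theorem 3(b) with $M=1$ shows that this is unavoidable for the function $F_j$, so very large eigenvalues call for a different formula. Third, we have not treated the downlink.

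## Appendix A – Useful Results

The real vectors $\mathbf g$, $\mathbf w$, and $\mathbf w'$ below have independent $\mathcal N(0,\frac12)$ entries. A superscript $n$ denotes a sequence over $n$ blocks, and noise is i.i.d. over blocks. We use three standard facts.

- **(F1)** All norms are equivalent on the space of polynomials of bounded degree in a given number of variables.
- **(F2)** (Bézout) If $G:\mathbb R^k\to\mathbb R^k$ has polynomial components of degree at most two, each point has at most $2^k$ preimages at which $\det G'\ne0$.
- **(F3)** (Carbery–Wright [16]) If a polynomial $f$ has degree at most $m$ and $\mathbb Ef(\mathbf g)^2=1$, then $\Pr(|f(\mathbf g)|\le\varepsilon)\le Cm\varepsilon^{1/m}$ for all $\varepsilon>0$, with $C$ absolute. Hence $\mathbb E|f(\mathbf g)|^{-1/(2m)}$ is bounded in terms of $m$.

In Lemmas 1 and 2, $c$ depends only on the dimensions and on $P$. In every application, these are bounded in terms of $N$ and $T$.

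**Lemma 1.** *Let $\mathbf z_i=\mathbf a_i+\mathbf w_i\in\mathbb R^d$, where $\mathbf w^n$ is independent of $\mathbf a^n$ and of an observation $\mathbf o$, jointly. If some estimators $\hat{\mathbf a}_i(\mathbf o)$ satisfy $\frac1n\sum_i\mathbb E\|\mathbf a_i-\hat{\mathbf a}_i\|\le b$, then*
$$I(\mathbf a^n;\mathbf z^n)\le I(\mathbf a^n;\mathbf o)+nc(1+\log(1+b)).$$

*Proof:* We have $I(\mathbf a^n;\mathbf z^n)\le I(\mathbf a^n;\mathbf o)+I(\mathbf a^n;\mathbf z^n|\mathbf o)$. The last term is at most $\sum_ih(\mathbf z_i-\hat{\mathbf a}_i)-h(\mathbf w^n)$. Comparison with the density proportional to $e^{-\|\mathbf v\|/(1+b)}$ gives $h(\mathbf v)\le\mathbb E\|\mathbf v\|/(1+b)+d\log(1+b)+c$. Apply this to each summand. ∎

**Lemma 2.** *Let $\Phi:\mathbb R^m\to\mathbb R^d$ have polynomial components of degree at most two, and define*
$$\Delta(\mathbf x)^2=\det\big(\mathbf I+\Phi'(\mathbf x)^{\mathrm T}\Phi'(\mathbf x)\big),\qquad F_\Phi=\tfrac12\log\mathbb E\Delta(\mathbf g)^2.$$
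*Let $\mathbf z_i=\Phi(\mathbf x_i)+\mathbf w_i$, with noise independent of the input and $\frac1n\sum_i\mathbb E\|\mathbf x_i\|^2\le P$. Then*
$$n(F_\Phi-c)-c\,\mathrm{KL}(\mathbf x^n\|\mathbf g^n)\le I(\mathbf x^n;\mathbf z^n)\le n(F_\Phi+c).$$
*The constants do not depend on the coefficients of $\Phi$.*

*Proof:* Put $k=m+d$. For $\mathbf s=(\boldsymbol\xi,\boldsymbol\omega)\in\mathbb R^m\times\mathbb R^d$, define
$$\alpha(\mathbf s)=\boldsymbol\xi-\Phi'(\boldsymbol\xi)^{\mathrm T}\boldsymbol\omega,\qquad\zeta(\mathbf s)=\Phi(\boldsymbol\xi)+\boldsymbol\omega.$$
Both maps have degree at most two. For a set $\mathcal I$ of $d$ coordinates of $\mathbf s$, let $f_{\mathcal I}(\boldsymbol\xi)=\det(\partial\zeta/\partial\mathbf s_{\mathcal I})$. Since $\zeta'=[\Phi'\ \ \mathbf I]$, the Cauchy–Binet formula gives
$$\sum_{\mathcal I}f_{\mathcal I}(\boldsymbol\xi)^2=\Delta(\boldsymbol\xi)^2.\tag{6}$$

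*Upper bound.* The channel is memoryless and mutual information is concave in the input law, so we may take $n=1$. Add the output $\mathbf t=\mathbf x+\mathbf w'$. Let $\varrho(\mathbf t,\mathbf z)$ be the distance from $(\mathbf t,\mathbf z)$ to the graph of $\Phi$, and put
$$Z=\int e^{-\varrho(\mathbf t,\mathbf z)^2-\|\mathbf t\|^2}\,d\mathbf t\,d\mathbf z.$$
Compare the output law with the density defined by this integrand. Since $\varrho^2\le\|\mathbf w'\|^2+\|\mathbf w\|^2$, we get
$$I(\mathbf x;\mathbf z)\le h(\mathbf t,\mathbf z)-h(\mathbf w',\mathbf w)\le\log Z+c.$$
It remains to prove $Z\le ce^{F_\Phi}$.

Given $(\mathbf t,\mathbf z)$, choose a nearest point $(\boldsymbol\xi,\Phi(\boldsymbol\xi))$ of the graph and put $\boldsymbol\omega=\mathbf z-\Phi(\boldsymbol\xi)$. The first-order optimality condition is $\mathbf t=\alpha(\mathbf s)$. Thus $(\mathbf t,\mathbf z)=G(\mathbf s)$ for $G=(\alpha,\zeta)$. Moreover,
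$$\varrho^2+\|\mathbf t\|^2=\|\boldsymbol\xi-\mathbf t\|^2+\|\boldsymbol\omega\|^2+\|\mathbf t\|^2\ge\tfrac13\big(\|\mathbf s\|^2+\|\alpha(\mathbf s)\|^2\big).$$
The area formula therefore gives
$$Z\le\int e^{-(\|\mathbf s\|^2+\|\alpha(\mathbf s)\|^2)/3}\,|\det G'(\mathbf s)|\,d\mathbf s.$$
Laplace expansion along the rows of $\zeta'$, together with (6), yields
$$|\det G'|\le\Delta(\boldsymbol\xi)\sum_{\mathcal I}\big|\det(\partial\alpha/\partial\mathbf s_{\mathcal I^c})\big|.$$
The function $\Delta^2$ is a nonnegative polynomial of degree at most $2m$. By (F1), $\Delta(\boldsymbol\xi)e^{-\|\boldsymbol\xi\|^2/6}\le ce^{F_\Phi}$ for all $\boldsymbol\xi$. Hence
$$Z\le ce^{F_\Phi}\sum_{\mathcal I}\int e^{-(\|\mathbf s_{\mathcal I}\|^2+\|\alpha(\mathbf s)\|^2)/6}\big|\det(\partial\alpha/\partial\mathbf s_{\mathcal I^c})\big|\,d\mathbf s.$$
Up to sign, the determinant is the Jacobian of $\mathbf s\mapsto(\mathbf s_{\mathcal I},\alpha(\mathbf s))$. By the area formula and (F2), each integral is at most $2^k(6\pi)^{k/2}$. This proves the upper bound.

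*Lower bound.* Assume that $\theta=\mathrm{KL}(\mathbf x^n\|\mathbf g^n)$ is finite. By (6), some $f=f_{\mathcal I}$ has $\sigma^2=\mathbb Ef(\mathbf g)^2\ge2^{-k}e^{2F_\Phi}$. Its degree is at most $m$. Put $\mathbf s_i=(\mathbf x_i,\mathbf w_i)$. The map $\mathbf s\mapsto(\zeta(\mathbf s),\mathbf s_{\mathcal I^c})$ has Jacobian $\pm f$, which is nonzero almost everywhere. A change of variables and (F2) give
$$h(\mathbf z^n)+h(\mathbf s^n_{\mathcal I^c})\ge h(\mathbf s^n)+\sum_i\mathbb E\log|f(\mathbf x_i)|-nk\log2.$$
The power constraint gives $h(\mathbf s^n_{\mathcal I^c})\le nc$. Expanding the definition of $\theta$ gives $h(\mathbf s^n)\ge-\theta$. Finally, the Donsker–Varadhan inequality and (F3) give
$$-\frac1{2m}\sum_i\mathbb E\log\frac{|f(\mathbf x_i)|}\sigma\le\theta+n\log\mathbb E\Big|\frac{f(\mathbf g)}\sigma\Big|^{-1/(2m)}\le\theta+nc.$$
Thus $h(\mathbf z^n)\ge nF_\Phi-(2m+1)\theta-nc$. Subtracting $h(\mathbf w^n)$ completes the proof. ∎

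Now fix a BS and drop its index. Let $\mathcal V$ be the real span of all matrices $\mathbf B\otimes\mathbf R_u$ with $\mathbf B$ Hermitian. Equip it with the Frobenius inner product, and note that $d=\dim\mathcal V\le NT^2$. Define the Gaussian channel
$$\mathbf z_S=\mathbf A_S(\mathbf x)+\mathbf w\in\mathcal V.$$

**Lemma 3.** *Let the sequences $\mathbf x_u^n$ be independent across UEs, with $\frac1n\sum_i\mathbb E\|\mathbf x_{u,i}\|^2\le T$. For every $S\subseteq\mathcal U$,*
$$-nc_\kappa\le I(\mathbf x_S^n;\mathbf y^n|\mathbf x_{S^c}^n)-I(\mathbf x_S^n;\mathbf z_S^n)\le nc.$$

*Proof:* Given the inputs, $\mathbf y\sim\mathcal N_{\mathbb C}(\mathbf 0,\boldsymbol\Sigma)$ with $\boldsymbol\Sigma=\mathbf I+\mathbf A_{\mathcal U}$. For any $\boldsymbol\Sigma_1\succeq\mathbf I$, the two relative entropies between the Gaussian laws with covariances $\boldsymbol\Sigma$ and $\boldsymbol\Sigma_1$ add up to
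$$\operatorname{tr}\big(\boldsymbol\Sigma_1^{-1}(\boldsymbol\Sigma-\boldsymbol\Sigma_1)\boldsymbol\Sigma^{-1}(\boldsymbol\Sigma-\boldsymbol\Sigma_1)\big)\le\|\boldsymbol\Sigma-\boldsymbol\Sigma_1\|_F^2.$$
Take $\boldsymbol\Sigma_1=\mathbf I+\mathbf A_{S^c}+(\mathbf z_S)_+$, where $(\cdot)_+$ is the projection onto the positive semidefinite cone. This projection is nonexpansive, so $\|\boldsymbol\Sigma-\boldsymbol\Sigma_1\|_F\le\|\mathbf w\|$. Using these Gaussian laws as auxiliary output laws in each block gives
$$I(\mathbf x_S^n;\mathbf y^n|\mathbf z_S^n,\mathbf x_{S^c}^n)\le nd/2.$$
The upper bound follows from the chain rule and the independence of the UEs.

For the lower bound, let $\hat{\mathbf A}$ be the orthogonal projection of $\mathbf y\mathbf y^{\mathrm H}-\mathbf I$ onto $\mathcal V$. Its conditional mean is $\mathbf A_{\mathcal U}$. Its coordinate along a unit vector $\mathbf E\in\mathcal V$ has conditional variance $\operatorname{tr}(\mathbf E\boldsymbol\Sigma\mathbf E\boldsymbol\Sigma)\le\|\boldsymbol\Sigma\|_2^2$. Therefore
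$$\mathbb E\big[\|\hat{\mathbf A}-\mathbf A_{\mathcal U}\|_F^2\,\big|\,\mathbf x\big]\le d\Big(1+\kappa\sum_u\|\mathbf x_u\|^2\Big)^2.\tag{7}$$
Apply Lemma 1 with $\mathbf a=\mathbf A_S$, $\mathbf o=(\mathbf y^n,\mathbf x_{S^c}^n)$, the estimator $\hat{\mathbf A}-\mathbf A_{S^c}$, and $b=\sqrt d(1+\kappa NT)$. ∎

## Appendix B – Proof of Theorems 1 and 2

The map $\Phi=\mathbf A_{j,S}$ has $F_\Phi=F_j(S)$. Lemmas 2 and 3 thus give
$$I(\mathbf x_S^n;\mathbf y_j^n|\mathbf x_{S^c}^n)\le n(F_j(S)+c)\tag{8}$$
for all admissible inputs. For independent inputs $\mathbf x_u\sim\mathcal N_{\mathbb C}(\mathbf 0,\mathbf I_T)$, they also give
$$I(\mathbf x_S;\mathbf y_j|\mathbf x_{S^c})\ge F_j(S)-c_\kappa.\tag{9}$$

*Part (a).* This follows from Fano's inequality and (8).

*Part (b).* Use Gaussian random codebooks, and let each BS treat the other cells as noise. By the multiple-access coding theorem [17], a tuple is achievable if, for all $j$ and $S\subseteq\mathcal U_j$,
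$$T\sum_{u\in S}r_u\le I_j(S):=I(\mathbf x_S;\mathbf y_j|\mathbf x_{\mathcal U_j\setminus S}).$$
The chain rule, (8), and (9) yield
$$\begin{aligned}I_j(S)&=I(\mathbf x_{S\cup\mathcal B_j};\mathbf y_j|\mathbf x_{\mathcal U_j\setminus S})-I(\mathbf x_{\mathcal B_j};\mathbf y_j|\mathbf x_{\mathcal U_j})\\&\ge F_j(S\cup\mathcal B_j)-F_j(\mathcal B_j)-c_\kappa.\end{aligned}\tag{10}$$
Take a tuple as in (b), and reduce its rates using the constant $c_\kappa$ of (10). Let $S'\subseteq S$ contain the UEs whose rates remain positive. If $S'$ is nonempty, $T$ times the reduced sum rate is at most $I_j(S')\le I_j(S)$. If $S'$ is empty, that sum is zero. This proves (b). After enlarging $c_\kappa$, the argument also allows an extra $c$ on the right-hand sides of the hypothesis.

*Part (c).* Drop $j$ and write $S=\{1,\dots,s\}$ with $s\le T$. Let $\mathbf x^\circ=(\mathbf e_1,\dots,\mathbf e_s)$ consist of coordinate vectors. If $\|\mathbf x-\mathbf x^\circ\|\le\frac12$, then $\mathbf x_u=\mathbf B\mathbf e_u$ for a matrix $\mathbf B$ with $\|\mathbf B-\mathbf I\|_2\le\frac12$. Applying $\mathbf B$ to every $\boldsymbol\eta_u$ in (2) gives
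$$q_{\mathbf x}(\mathbf B\boldsymbol\eta)\le(3/2)^4q_{\mathbf x^\circ}(\boldsymbol\eta),\qquad\|\mathbf B\boldsymbol\eta\|\ge\tfrac12\|\boldsymbol\eta\|.$$
By the Courant–Fischer theorem, $\det(\mathbf I+\mathbf J_S(\mathbf x))\le c\det(\mathbf I+\mathbf J_S(\mathbf x^\circ))$ on this ball. The supremum over a ball is a norm on polynomials. Hence (F1) shows that $F(S)$ is within $c$ of $\frac12\log\det(\mathbf I+\mathbf J_S(\mathbf x^\circ))$.

Summing over the $M\times M$ blocks in (2) gives
$$\begin{aligned}q_{\mathbf x^\circ}(\boldsymbol\eta)={}&4\sum_ua_u\big(\operatorname{Re}\eta_u(u)\big)^2+2\sum_u\sum_{t>s}a_u|\eta_u(t)|^2\\&+2\sum_{u<v}\big\|\eta_u(v)\mathbf R_u+\overline{\eta_v(u)}\,\mathbf R_v\big\|_F^2.\end{aligned}$$
Distinct terms involve disjoint variables. With $\mathbf G_{uv}$ the $2\times2$ Gram matrix of $\mathbf R_u$ and $\mathbf R_v$, we obtain
$$\det(\mathbf I+\mathbf J_S(\mathbf x^\circ))=\prod_u(1+4a_u)(1+2a_u)^{2(T-s)}\prod_{u<v}\det(\mathbf I+2\mathbf G_{uv})^2.$$
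Removing the coefficients 2 and 4 of $a_u$ and $\mathbf G_{uv}$ changes the logarithm by at most $c$. Since $\det(\mathbf I+\mathbf G_{uv})=(1+a_u)(1+a_v)(1-\mu_{uv})$, expression (3) follows.

Theorem 1 is the case $L=1$, $K=2$. ∎

## Appendix C – Proof of Theorem 3

*Part (a).* BS $j$ multiplies the received vector in each slot by $\mathbf Q_j^{-1/2}$ and adds independent Gaussian noise of covariance $\mathbf I-\mathbf Q_j^{-1}$. This produces the same model with the matrices $\tilde{\mathbf R}_{ju}$, whose spectral norms are at most one. We work in this model and drop $j$. Assumption 1 extends to complex $\boldsymbol\lambda$ because the matrices are Hermitian.

A UE $u\in\mathcal G_k$ sends independent entries as follows:

- $x_u(t)=0$ for $t<k$;
- $x_u(k)$ is uniform on $[\frac12,1]$;
- $x_u(t)$ is uniform on the complex unit disc for $t>k$.

This input meets the power constraint and has $\nu_k=2(T-k)+1$ real coordinates.

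Let $\mathbf x$ and $\mathbf x'$ be two such input tuples, and put $\epsilon=\|\mathbf A_{\mathcal U}(\mathbf x)-\mathbf A_{\mathcal U}(\mathbf x')\|_F/\sqrt M$. We prove by induction on $k$ that $\|\mathbf x_u-\mathbf x'_u\|=O(\epsilon)$ for $u\in\mathcal G_k$. For $t\ge k$, the $(t,k)$ block of $\mathbf A_{\mathcal U}(\mathbf x)$ is
$$\sum_{i\le k}\sum_{u\in\mathcal G_i}x_u(t)\overline{x_u(k)}\,\tilde{\mathbf R}_u.$$
Since $\|\tilde{\mathbf R}_u\|_F\le\sqrt M$, the induction hypothesis shows that the terms with $i<k$ change by $O(\epsilon\sqrt M)$ between $\mathbf x$ and $\mathbf x'$. Assumption 1 then gives
$$x_u(t)x_u(k)-x'_u(t)x'_u(k)=O(\epsilon),\qquad u\in\mathcal G_k.$$
Taking $t=k$ controls $x_u(k)-x'_u(k)$, because both numbers are at least $\frac12$. Taking $t>k$ controls the other entries.

Let $\hat{\mathbf x}$ minimize $\|\mathbf A_{\mathcal U}(\hat{\mathbf x})-\hat{\mathbf A}\|_F$ over the compact input set, with $\hat{\mathbf A}$ as in (7). Then
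$$\|\mathbf A_{\mathcal U}(\hat{\mathbf x})-\mathbf A_{\mathcal U}(\mathbf x)\|_F\le2\|\hat{\mathbf A}-\mathbf A_{\mathcal U}(\mathbf x)\|_F,$$
so (7) gives $\mathbb E\|\hat{\mathbf x}_u-\mathbf x_u\|^2=O(1/M)$. Taking entropies in $\mathbb R^{\nu_k}$,
$$I(\mathbf x_u;\mathbf y)\ge h(\mathbf x_u)-h(\mathbf x_u-\hat{\mathbf x}_u)\ge\frac{\nu_k}2\log M-O(1).$$
Random coding with single-user decoding achieves these values per block for all UEs at once. Finally, time-share among the $p$ cyclic orderings of the groups. The average of $\nu_k$ is $2T-p$, which proves (a).

*Part (b).* Multiplying $\mathbf x_u$ by a phase in each block does not change any output law. We may therefore assume that its first entry is real. Reveal $\mathbf h_{ju}$ and the contributions of all other UEs to the BS. What remains is a set of $2T-1$ real Gaussian channels with gain $\|\mathbf h_{ju}\|$ and noise variance $\frac12$. Their average input power is at most $T/(2T-1)\le1$. Hence
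$$Tr_u\le(T-\tfrac12)\,\mathbb E\log(1+2\|\mathbf h_{ju}\|^2),$$
and Jensen's inequality gives (b).

*Part (c).* Let $\mathbf P_1,\dots,\mathbf P_L$ be mutually orthogonal projections of rank $\lfloor M/L\rfloor$. Put $\mathbf R_{ju}=\mathbf I+\mathbf P_l$ for all $j$ and all $u\in\mathcal U_l$. These matrices have bounded spectral norms and traces of order $M$. A pilot group contains one UE from each cell. On the range of $\mathbf P_i$, the combination $\sum_l\lambda_l(\mathbf I+\mathbf P_l)$ acts as the scalar $\lambda_i+\sum_l\lambda_l$. These $L$ scalars are an invertible linear function of $\boldsymbol\lambda$, so the hypotheses of [2] hold.

Within a cell the matrices are equal, so $1-\mu_{juv}$ is of order $1/M$. By (3),
$$F_j(\mathcal U_j)=\Big(K(T-\tfrac12)-\tbinom K2\Big)\log M+O(1)=\Big(KT-\frac{K^2}2\Big)\log M+O(1).$$
Theorem 2(a) completes the proof. ∎

## Appendix D – Proof of Theorem 4

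The inequality $\delta\le L\Lambda+O(1)$ follows from (10) with $S=\mathcal U_j$, summed over the cells.

For the converse, fix an achievable tuple and put $\delta'=NF_0-T\sum_ur_u$. By (4), every $S\subseteq\mathcal U$ satisfies
$$T\sum_{u\in S}r_u\ge|S|F_0-\delta'-O(1).\tag{11}$$
Consider a reliable code over $n$ blocks with $n$ large. Below, $O(n)$ means $n$ times a quantity bounded uniformly in $n$ and $M$. Fix $j$ and write $B=\mathcal B_j$. We claim that
$$I(\mathbf x_B^n;\mathbf z_{j,B}^n)\ge n\big(F_j(B)-c\delta'\big)-O(n).\tag{12}$$
In words, interferers with nearly maximal rates must produce interference of nearly maximal entropy. We may assume $B\ne\emptyset$.

Rotate each input so that its first entry is real, and call its coordinates $\boldsymbol\xi_v\in\mathbb R^{2T-1}$. Let $\Phi$ be $\mathbf A_{j,B}$ in these coordinates. Apply the lower bound of Lemma 2 to $\mathbf A_{j,B}$ with Gaussian inputs, and the upper bound to $\Phi$ with the rotated versions of those inputs. The two mutual informations are equal, so $F_\Phi\ge F_j(B)-c$.

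Put $\boldsymbol\xi'_v=\boldsymbol\xi_v+\mathbf w'_v/\sqrt M$ with independent noise. At every BS $l$,
$$\|\mathbf A_{l,\{v\}}(\boldsymbol\xi'_v)-\mathbf A_{l,\{v\}}(\boldsymbol\xi_v)\|_F\le\kappa\|\mathbf w'_v\|\big(\|\boldsymbol\xi_v\|+\|\boldsymbol\xi'_v\|\big).\tag{13}$$
The mean of the right-hand side, averaged over the blocks, is $O(1)$.

For $v\in B$, let $l$ be its serving BS. Use Fano's inequality, then Lemma 3, and then Lemma 1 with $\mathbf o=\boldsymbol\xi_v'^n$ and the error bound (13). This gives
$$\begin{aligned}nTr_v&\le I(\boldsymbol\xi_v^n;\mathbf z_{l,\{v\}}^n)+O(n)\\&\le I(\boldsymbol\xi_v^n;\boldsymbol\xi_v'^n)+O(n)=h(\boldsymbol\xi_v'^n)+nF_0+O(n).\end{aligned}$$
Sum over the independent UEs in $B$ and use (11). We obtain $h(\boldsymbol\xi_B'^n)\ge-n\delta'-O(n)$. By the power constraint,
$$\mathrm{KL}(\boldsymbol\xi_B'^n\|\mathbf g^n)\le n\delta'+O(n).$$
Let $\mathbf z'_i=\Phi(\boldsymbol\xi'_{B,i})+\mathbf w_i$ with fresh noise. Lemma 2 now gives
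$$I(\boldsymbol\xi_B'^n;\mathbf z'^n)\ge n(F_\Phi-c\delta')-O(n).$$
Apply Lemma 1 once more, with $\mathbf a=\Phi(\boldsymbol\xi'_B)$, $\mathbf o=\mathbf z_{j,B}^n$, and the estimator $\mathbf z_{j,B}$. By (13) and data processing,
$$I(\boldsymbol\xi_B'^n;\mathbf z'^n)\le I(\boldsymbol\xi_B'^n;\mathbf z_{j,B}^n)+O(n)\le I(\boldsymbol\xi_B^n;\mathbf z_{j,B}^n)+O(n).$$
This proves (12).

Fano's inequality, (8), Lemma 3, and (12) yield
$$\begin{aligned}nT\sum_{u\in\mathcal U_j}r_u&\le I(\mathbf x_{\mathcal U}^n;\mathbf y_j^n)-I(\mathbf x_B^n;\mathbf y_j^n|\mathbf x_{\mathcal U_j}^n)+O(n)\\&\le n\big(F_j(\mathcal U)-F_j(B)+c\delta'\big)+O(n).\end{aligned}$$
Combine this with (11) for $S=\mathcal U_j$ and maximize over $j$. We get $\Lambda\le c\delta'+O(1)$, and we may let $\delta'$ decrease to $\delta$. By (4), $\delta=O(1)$ holds exactly when all UEs can simultaneously achieve $F_0/T-O(1)$.

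Finally, let $T\ge N\ge2$. By (3), the quantity maximized in the definition of $\Lambda$ equals
$$(T-\tfrac12)\sum_{u\in\mathcal U_j}\log\frac M{1+a_{ju}}-\sum_{\{u,v\}\cap\,\mathcal U_j\ne\emptyset}\log(1-\mu_{juv})+O(1),$$
where the second sum runs over pairs of distinct UEs. Every term is bounded below, since $a_{ju}\le\kappa^2M$. The total is therefore bounded if and only if every $(1+a_{ju})/M$ and every $1-\mu_{juv}$ in it stays away from zero. This is equivalent to (5), because
$$(1+a_{ju})(1-\mu_{juv})=1+\min_\lambda\big(\|\mathbf R_{ju}-\lambda\mathbf R_{jv}\|_F^2+\lambda^2\big).$$
∎

## Appendix E – Proof of Theorem 5

Theorem 2(a) and (c) give $Tr_u\le(T-\frac12)\log(1+a_{ju})+c$, with no dependence on $\kappa$. This proves necessity.

For sufficiency, time sharing reduces the problem to one active UE with covariance matrix $\mathbf R$. Fix a target rate. The capacity of the scalar noncoherent Rayleigh channel tends to infinity with the SNR [18]. Hence there is a $\kappa_0$ such that the target is met whenever $\|\mathbf R\|_2\ge\kappa_0$, by using one slot per block and the dominant eigenvector of $\mathbf R$. If $\|\mathbf R\|_2<\kappa_0$, Theorem 2 for the single-UE network gives the rate
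$$\Big(1-\frac1{2T}\Big)\log(1+\|\mathbf R\|_F^2)-c_{\kappa_0}.$$
This exceeds the target for all sufficiently large $M$. ∎

## References

[1] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, vol. 9, no. 11, 2010.

[2] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," *IEEE Trans. Wireless Commun.*, vol. 17, no. 1, 2018; arXiv:1705.00538.

[3] D. Neumann, T. Wiese, M. Joham, and W. Utschick, "A bilinear equalizer for massive MIMO systems," arXiv:1707.09940.

[4] L. Sanguinetti, E. Björnson, and J. Hoydis, "Fundamental asymptotic behavior of (two-user) distributed Massive MIMO," arXiv:1811.03324.

[5] E. Wennemo, K. W. Sung, and E. Björnson, "DISC: A deterministic instantaneous-SINR combiner for uplink Massive MIMO systems," arXiv:2611.25897.

[6] J. Nam, G. Caire, M. Debbah, and H. V. Poor, "Capacity scaling of massive MIMO in strong spatial correlation regimes," arXiv:1812.08898.

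[7] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, 2002.

[8] M. Chowdhury, A. Manolakos, and A. Goldsmith, "Scaling laws for noncoherent energy-based communications in the SIMO MAC," *IEEE Trans. Inf. Theory*, vol. 62, no. 4, 2016.

[9] H. Chen, Z. Dong, J.-K. Zhang, and B. Vucetic, "Design of non-orthogonal and noncoherent massive MIMO for scalable URLLC beyond 5G," arXiv:2001.10728.

[10] S. Yang and R. Combes, "From Bayesian asymptotics to general large-scale MIMO capacity," arXiv:2504.13325.

[11] B. S. Clarke and A. R. Barron, "Jeffreys' prior is asymptotically least favorable under entropy risk," *J. Statist. Plann. Inference*, vol. 41, 1994.

[12] G. Koliander, E. Riegler, G. Durisi, and F. Hlawatsch, "Generic correlation increases noncoherent MIMO capacity," arXiv:1306.1057.

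[13] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*. Springer, 2004.

[14] R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the K-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009.

[15] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, no. 8, 2014.

[16] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, vol. 8, 2001.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[18] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.
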